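\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Interaction energy minimizers with a prescribed symmetry group, and break of radial symmetry for power-law potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A radial interaction potential may have no radial energy minimizer. Shu proved that this happens for some attractive-repulsive potentials whose minimizers are H\"older continuous. We show that, for potentials of the same kind, the symmetry can be broken down to any finite subgroup $G$ of $O(d)$, including the trivial one. Our potential is a Riesz kernel plus a polynomial. Its minimizer is unique up to isometries, is H\"older continuous, and has symmetry group exactly $G$. We also prove the break of radial symmetry for $|x|^a/a-|x|^b/b$, in every dimension $d\ge2$, on an explicit region of exponents with $b<2$, where minimizers have no atoms.
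\end{abstract}

\section{Introduction}

Let $d\ge 2$ and let $\cM(\R^d)$ be the set of probability measures on $\R^d$. We are concerned with the symmetries of the minimizers in $\cM(\R^d)$ of
\begin{equation}
E[\rho]=E_W[\rho]=\frac12\iint W(x-y)\rd\rho(y)\rd\rho(x)\,.
\end{equation}
The potentials $W(x)=w(|x|)\in\R\cup\{\infty\}$ for which we minimize will be radial and obey
\begin{equation}\begin{split}
\textbf{(W)}:\ & W\text{ is lower-semicontinuous and locally integrable,}\\
&\text{and } W(x)\ge \tfrac18|x|^4-C_0\text{ for some constant }C_0\,.
\end{split}\end{equation}
The standard examples are the power laws
\begin{equation}\label{Wab}
W_{a,b}(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b}\,,\qquad a>b>-d\,,
\end{equation}
where $|x|^0/0$ means $\log|x|$. They satisfy \textbf{(W)} when $a\ge4$. We use the following case of a general existence theorem.

\begin{theorem}[\cite{SST15}]
If $W$ is radial and satisfies \textbf{(W)}, then $E$ has a minimizer.
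\end{theorem}

A minimizer which is unique up to translation is radial. For \eqref{Wab} with $b<2$, such uniqueness follows from convexity when $2\le a\le4$ \cite{Lop19,CS23,DLM22}, and it persists for $a$ slightly larger than $4$ \cite{Shu25}. Write $\Sym(\rho)$ for the group of all isometries of $\R^d$ which preserve $\rho$. We address two questions about the nonconvex regime:
\begin{quote}
Which groups occur as $\Sym(\rho)$ for a minimizer $\rho$, if $W$ is repulsive at short distance and attractive at long distance? For which exponents does $W_{a,b}$ have no radial minimizer?
\end{quote}
The closest earlier results are these.
\begin{itemize}
\item \cite{Shu24} constructed an attractive-repulsive potential, smooth away from the origin, whose minimizers are all H\"older continuous and nonradial. The proof compares a mollified simplex with a lower bound for the energy of radial measures. It does not identify the minimizers or their symmetry groups.
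\item For $b>2$, minimizers for \eqref{Wab} have finite support \cite{CFP17}. For $a\ge4$, $b\ge2$ and $(a,b)\ne(4,2)$ they are regular simplices \cite{DLM23}. Uniqueness of simplex ground states in the presence of diffusion is studied in \cite{LS26}.
\item \cite{BCHC} proved that, for fixed $b<0$, radial symmetry is broken when $d$ and then $a$ are large, with no bound on $a$. The authors expected the same in low dimensions, and gave simulations for $d=3$, $b=-0.01$. For the related problem of maximizing a ratio of Riesz capacities, finite sets which beat the ball are found in \cite{CL25,Fan26}, at exponents corresponding to $b>0$.
\item \cite{BKSUB,BUKB} analyzed the linear stability of rings and spherical shells, including the instability of the third angular mode. Such an instability excludes the shell, but not the other radial measures.
\end{itemize}

Our main result (Theorem \ref{thm_main}) strengthens that of \cite{Shu24} as follows. \emph{For every finite subgroup $G\subset O(d)$ and every $d-2<s<d$, there is an attractive-repulsive potential $W(x)=\alpha|x|^{-s}+P(|x|^2)$, with $P$ a polynomial, whose minimizer is unique up to isometries, is a H\"older continuous function, and has symmetry group exactly $G$.} For $G=\{I\}$ the minimizer has no symmetry at all. In the plane a compactly supported nonradial measure has a finite symmetry group, so for $d=2$ this settles the first question.

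Our second result (Theorem \ref{thm_power}) says that $W_{a,b}$ has no radial minimizer if
\begin{equation}\label{region}
a\ge4+\frac{2(d+3)(2-b)}{3b+2d-6}\qquad\text{and}\qquad
\begin{cases}2-\frac{2d}3<b<2,& d\ge3,\\[2pt] \frac98\le b<2,& d=2.\end{cases}
\end{equation}
Examples are $(d,a,b)=(2,6,\frac32)$, $(3,8,1)$, $(4,18,0)$ and $(6,22,-1)$. The bound on $a$ tends to $4$ as $b\to2$, so the region reaches the boundary of the convex regime. We know of no earlier explicit pair $(a,b)$ with $b<2$ for which the break of radial symmetry was proved. Theorem \ref{thm_large} treats a wider range of $b$ for large $a$, including $d=3$, $b=-0.01$. We do not claim that these ranges are optimal.

A comparison of energies alone does not determine a symmetry group, so for the main result we have to locate the minimizer. We start in Section 2 from the quartic potential, which has a large family of minimizers \cite{DLM23}. In Section 3 we select one of them by adding shallow wells at the distances of a generic union of $G$-orbits. Wells at the distances of a target configuration were used in \cite{CK09} for a fixed number of particles on a sphere, and generic configurations were reconstructed from their distance distributions in \cite{BK04}. Here the number of points is free and the symmetry forces repeated distances, so we need a different rigidity statement (Lemma \ref{lem_rigid}). In Section 4 we add a small Riesz term, as in \cite{Shu24}, and show that uniqueness survives.

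Sections 5 and 6 treat power laws, and are independent of Sections 3 and 4. They follow the two steps proposed in \cite{Shu24}: bound the energy of radial measures from below, then find a better competitor. Our lower bound is exact, so a small perturbation of a shell suffices as the competitor.

\section{Energy for potentials of quartic growth}

Assume \textbf{(W)} and let $\rho$ be a minimizer. It satisfies the Euler--Lagrange conditions
\begin{equation}\label{EL}
W*\rho\le2E[\rho]\ \text{ on }\supp\rho\,,\qquad \int W*\rho\rd\nu\ge2E[\rho]
\end{equation}
for all $\nu\in\cM(\R^d)$ of finite energy. Indeed, the second follows by comparing $\rho$ with $(1-t)\rho+t\nu$. Applied to normalized restrictions of $\rho$, it gives $W*\rho=2E[\rho]$ $\rho$-a.e., and lower semicontinuity gives the first. By \eqref{EL}, \textbf{(W)} and Jensen's inequality, $\rho$ has a center of mass $\bar x$ and
\begin{equation}\label{size}
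|x-\bar x|^4\le8(2E[\rho]+C_0)\qquad\text{for all }x\in\supp\rho\,.
\end{equation}
We call $\rho$ \emph{centered} if $\bar x=0$. A \emph{copy} of a measure is its image under an isometry.

Let $\cU=\{u\in C^\infty([0,\infty)):u''\ge1\}$, with the metrizable topology of locally uniform convergence of all derivatives. Capital letters denote the associated potentials, as in $U(x)=u(|x|^2)$.

\begin{lemma}\label{lem_cpt}
Let $0<s<d$, $u_j\to u$ in $\cU$ and $0\le\alpha_j\to0$. Let $\rho_j$ be a centered minimizer for $W_j=\alpha_j|x|^{-s}+U_j$. Along a subsequence, $\rho_j$ converges weakly to a centered minimizer $\rho$ of $E_U$, and every neighborhood of $\{U*\rho\le2E_U[\rho]\}$ contains $\supp\rho_j$ for large $j$.
\end{lemma}

\begin{proof}
Testing $E_{W_j}$ with mollifications of a minimizer of $E_U$ gives $\limsup E_{W_j}[\rho_j]\le\min E_U$. The $W_j$ satisfy \textbf{(W)} with a common $C_0$, so by \eqref{size} the supports lie in a fixed ball. A weak limit $\rho$ satisfies $E_U[\rho]=\lim E_{U_j}[\rho_j]\le\min E_U$. If $y_j\in\supp\rho_j$ and $y_j\to y$, then \eqref{EL} gives $U*\rho(y)=\lim U_j*\rho_j(y_j)\le2E_U[\rho]$.
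\end{proof}

Put $\ell=2(d+1)/d$ and $q(t)=(t-\ell)^2$. Call $\rho\in\cM(\R^d)$ \emph{balanced} if it is centered, is supported on $S^{d-1}$, and has $\int x\otimes x\rd\rho=I/d$. Up to scaling, the next lemma is the case $(a,b)=(4,2)$ of \cite{DLM23}.

\begin{lemma}\label{lem_Q}
The centered minimizers of $E_Q$ are the balanced measures. They satisfy $Q*\rho(y)=2E_Q[\rho]+(|y|^2-1)^2$.
\end{lemma}

\begin{proof}
Let $\rho$ be centered with compact support, $\Sigma=\int x\otimes x\rd\rho$ and $\vartheta=\operatorname{tr}\Sigma$. Expanding the square gives
\[
2E_Q[\rho]=2\int(|x|^2-\vartheta)^2\rd\rho+4\Big|\Sigma-\frac\vartheta dI\Big|^2+2\ell(\vartheta-1)^2+\ell^2-2\ell\,.
\]
For balanced $\rho$ we have $Q*\rho(y)=(|y|^2+1-\ell)^2+\frac4d|y|^2=(|y|^2-1)^2+\ell^2-2\ell$.
\end{proof}

\section{A prototype potential for a finite group}

Fix a finite subgroup $G\subset O(d)$, and let $\mathbb K$ be the countable field generated by the entries of its elements. Call $\mathbf x=(x_1,\dots,x_n)\in\Omega:=(S^{d-1})^n$ \emph{generic} if every polynomial over $\mathbb K$ which vanishes at $\mathbf x$ vanishes on $\Omega$. Since $\Omega$ is a connected real-analytic manifold, almost every $\mathbf x$ is generic. For generic $\mathbf x$ the set
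\[
X=\{gx_i:\ g\in G,\ 1\le i\le n\}
\]
has $n|G|$ distinct points.

A \emph{label} is a function on $\Omega$ of the form $\xi\mapsto\xi_i\cdot g\xi_j$ with $g\in G$, where $i=j$ is allowed. The inner products of points of $X$ are the values of the labels at $\mathbf x$, and different labels have different values there. Call $Y\subset S^{d-1}$ \emph{admissible} if every distance between points of $Y$ is a distance between points of $X$.

\begin{lemma}\label{lem_rigid}
There is an integer $N\ge1$, depending only on $d$ and $|G|$, with the following property. For every $n$ and every generic $\mathbf x$, each admissible set with more than $N$ points is contained in $AX$ for some $A\in O(d)$.
\end{lemma}

\begin{proof}
Let $Y$ be admissible. For $y,y'\in Y$ let $f_{yy'}$ be the label with $f_{yy'}(\mathbf x)=y\cdot y'$. In particular $f_{yy}\equiv1$.

We first show that $Y$ moves with $\mathbf x$. Choose a basis $e_1,\dots,e_r\in Y$ of the span of $Y$, with dual basis $e_1^*,\dots,e_r^*$ in that span, and put
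\[
\hat y(\xi)=\sum_{l=1}^rf_{ye_l}(\xi)\,e_l^*\,,\qquad\text{so that }\hat y(\mathbf x)=y\,.
\]
The labels $f_{e_le_{l'}}$ depend only on variables with indices in a set $I_0$ of size at most $2d^2$. Consider the matrix of labels with rows $e_1,\dots,e_r,y$ and columns $e_1,\dots,e_r,y'$. Its determinant vanishes at $\mathbf x$, hence on $\Omega$. If $\xi_i=x_i$ for $i\in I_0$, its upper left block is the Gram matrix of the $e_l$, whose inverse is $(e_l^*\cdot e_{l'}^*)$. The Schur complement formula then gives
\begin{equation}\label{moves}
\hat y(\xi)\cdot\hat y'(\xi)=f_{yy'}(\xi)\,,\qquad|\hat y(\xi)|=1\,,\qquad\text{if }\xi_i=x_i\text{ for all }i\in I_0\,.
\end{equation}

Next we find points which move independently. Let $J(y)$ be the set of $k$ such that some $f_{ye_l}$ depends on $\xi_k$. Then $|J(y)|\le2d$. Since $y$ is determined by the labels $f_{ye_l}$, at most $((4d^2+1)|G|)^d$ points share the same set $J(y)$. The sunflower lemma \cite{ER60} says that a family of sets of size at most $k$, if large enough in terms of $k$ and $m$, contains $m$ sets whose pairwise intersections all coincide. So if $|Y|>N(d,|G|)$, there are $2d^2+2d+2$ distinct sets $J(y_l)$ with all pairwise intersections equal to one set $J_0$.

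The sets $J_l=J(y_l)\setminus J_0$ are disjoint. At most one is empty, and at most $2d^2$ meet $I_0$. We may thus assume that $J_1,\dots,J_{2d+1}$ are nonempty and disjoint from $I_0$. From now on fix $\xi_i=x_i$ for $i\in I_0\cup J_0$, and call the other variables free. For $1\le l\le2d+1$, the map $\hat y_l$ depends only on the variables indexed by $J_l$. It is nonconstant, because a label which depends on $\xi_k$ still does so when the other variables are fixed.

The differences of values of $\hat y_l$ span a nonzero subspace of $\R^d$. These $2d+1$ subspaces cannot be mutually orthogonal; say the first two are not. By \eqref{moves}, $f_{y_1y_2}$ then depends both on a variable from $J_1$ and on one from $J_2$. Hence
\[
\hat y_1\cdot\hat y_2=\xi_{k_1}\cdot g\xi_{k'}\qquad\text{for some }k_1\in J_1,\ k'\in J_2,\ g\in G\,.
\]
Choose $d$ values of the variables in $J_2$ so that $g\xi_{k'}$ runs through the standard basis. This gives $L\hat y_1=\xi_{k_1}$ for a constant $d\times d$ matrix $L$. As $\xi_{k_1}\in S^{d-1}$ is arbitrary, $L$ is invertible. So $\hat y_1=A\xi_{k_1}$ with $A=L^{-1}$, and $|\hat y_1|=1$ shows that $A\in O(d)$.

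Finally, suppose that $y,z\in Y$, that $\hat y=A'\xi_k$ with $A'\in AG$ and $\xi_k$ free, and that $k\notin J(z)$. By \eqref{moves}, $f_{yz}=\xi_k\cdot A'^T\hat z$ is a nonzero odd function of $\xi_k$. The only labels which are not even in $\xi_k$ are the $\xi_k\cdot g\xi_j$ with $j\ne k$. Therefore $\hat z=A'g\xi_j$ for some $g\in G$ and some $j$.

Taking $y=y_1$ and $z=y_l$, we get $\hat y_l=A_l\xi_{k_l}$ with $A_l\in AG$ and $k_l\in J_l$, for every $l\le2d+1$. For an arbitrary $z\in Y$, the set $J(z)$ misses one of the $2d+1$ distinct indices $k_l$. Taking $y=y_l$ for that $l$ and evaluating at $\mathbf x$, we get $z\in AX$.
\end{proof}

Put $c_0=1/(3N)$.

\begin{lemma}\label{lem_mu}
There are $n\ge3N$, a generic $\mathbf x$, and weights $0<M_i\le c_0$ such that
\[
\mu=\sum_{x\in X}m_x\delta_x\,,\qquad m_{gx_i}=M_i/|G|\,,
\]
is a balanced probability measure. Moreover, $X$ affinely spans $\R^d$, and $\{h\in O(d):hX=X\}=G$.
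\end{lemma}

\begin{proof}
The map $\Theta(x)=(x,x\otimes x-I/d)$ sends $S^{d-1}$ into the product of $\R^d$ and the traceless symmetric matrices. It has mean zero, and no nonzero linear functional vanishes on its image. So $0$ is interior to the convex hull of the image, and hence to that of the images of some $n_0$ points. This is an open condition on the $n_0$ points, and it makes $0$ a convex combination of their images with positive weights.

Choose a generic tuple consisting of $3N$ such blocks of $n_0$ points, and average the $3N$ convex combinations. We get $\sum M_i\Theta(x_i)=0$ with $\sum M_i=1$ and $0<M_i\le c_0$. Averaging over $G$ shows that $\mu$ is balanced. Its covariance is invertible, so $X$ affinely spans $\R^d$.

Let $hX=X$, and write $hx_i=g_ix_{\pi(i)}$. The labels $\xi_i\cdot\xi_j$ and $\xi_{\pi(i)}\cdot g_i^{-1}g_j\xi_{\pi(j)}$ agree at $\mathbf x$, so they coincide. Thus $\{\pi(i),\pi(j)\}=\{i,j\}$ for $i\ne j$. As $n\ge3$, $\pi$ is the identity, and then $g_i=g_j$ for all $i,j$. The $x_i$ span $\R^d$, since $\sum M_ix_i\otimes x_i=I/d$. So $h=g_1$.
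\end{proof}

Fix this $\mu$, and let $T=\{|x-x'|^2:x,x'\in X\}$, which contains $0$. Define
\[
u_1=\frac{\Pi^2}{1+\Pi^2}\,,\qquad\Pi(t)=\prod_{t'\in T}(t-t')\,.
\]
Then $u_1\ge0$ vanishes exactly on $T$, where $u_1'=0$ and $u_1''>0$. Also $u_1''$ is bounded. Let $u_2\ge0$ be smooth, compactly supported and constant near each point of $T$, with
\[
u_2(|x-x'|^2)=\begin{cases}|G|,&x=x',\\0,&x\ne x'\text{ in the same orbit},\\ \phi_i+\phi_j,&x\in Gx_i,\ x'\in Gx_j,\ i\ne j,\end{cases}
\qquad\phi_i=\frac{c_0-M_i}{1-2M_i}\,.
\]
This is consistent, because a distance determines its label. Note that $0\le\phi_i\le c_0$. The value at $0$ will favor admissible sets with many points, as in the theorem of Motzkin and Straus \cite{MS65}.

For $y$ near a point of $Gx_i$ we have
\begin{equation}\label{U2mu}
U_2*\mu(y)=M_i+\phi_i(1-2M_i)+\sum_j\phi_jM_j=c_0+\sum_j\phi_jM_j\,.
\end{equation}
This constant equals $2E_{U_2}[\mu]$, and it is at most $2c_0<1/N$.

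Let $\Lambda(p)=\sum_{x,x'}U_2(x-x')p_xp_{x'}$ for $p\in\R^X$. Suppose that $\sum\dot p_x=0$, and let $\dot P_i$ be the sum of $\dot p$ over $Gx_i$. By \eqref{U2mu} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Lam}\begin{split}
\Lambda(m+\dot p)-\Lambda(m)=\Lambda(\dot p)&=|G|\sum_x\dot p_x^2-2\sum_i\phi_i\dot P_i^2\\&\ge(1-2c_0)|G|\,|\dot p|^2\,.
\end{split}\end{equation}

Fix $\delta>0$ with $\delta|u_1''|\le\frac13$. The prototype is
\begin{equation}
u_0=q+\delta u_1+\tau u_2\,,
\end{equation}
where $\tau>0$ is so small that $u_0''>1$. For $\dot p\in\R^X$ and $\dot z\in(\R^d)^X$ put
\[
\cH(\dot p,\dot z)=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}E_{U_0}\Big[\sum_x(m_x+t\dot p_x)\delta_{x+t\dot z_x}\Big]\,.
\]
Let $\cN$ be the space of $(\dot p,\dot z)$ such that $\sum\dot p_x=0$, and $\sum\dot z_x\cdot(Sx+v)=0$ for all skew-symmetric $S$ and all $v\in\R^d$.

\begin{theorem}\label{thm_proto}
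For sufficiently small $\tau>0$:
\begin{itemize}
\item[(i)] $U_0*\mu\ge2E_{U_0}[\mu]$, with equality exactly on $X$, and $D^2(U_0*\mu)$ is positive definite on $X$;
\item[(ii)] the minimizers of $E_{U_0}$ are the copies of $\mu$;
\item[(iii)] $\cH$ is positive definite on $\cN$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Psi(y)=(|y|^2-1)^2+\delta U_1*\mu(y)\ge0$. By Lemma \ref{lem_Q},
\[
U_0*\mu-2E_{U_0}[\mu]=\Psi+\tau\big(U_2*\mu-2E_{U_2}[\mu]\big)\,.
\]
The function $\Psi$ vanishes on $X$. Conversely, if $\Psi(y)=0$ then $X\cup\{y\}$ is admissible. By Lemma \ref{lem_rigid} it has at most $|X|$ points, so $y\in X$. At $x\in X$,
\[
D^2\Psi(x)\ge4\delta\sum_{x'}m_{x'}u_1''(|x-x'|^2)\,(x-x')\otimes(x-x')>0\,.
\]
Also $\Psi\to\infty$ at infinity. The coefficient of $\tau$ is bounded, and vanishes near $X$ by \eqref{U2mu}. This proves (i).

(ii) We first claim that a centered minimizer $\rho$ of $E_{Q+\delta U_1}$ with $E_{U_2}[\rho]\le E_{U_2}[\mu]$ is an orthogonal image of $\mu$. Since $\mu$ minimizes both $E_Q$ and $E_{U_1}$, so does $\rho$. Hence $\supp\rho$ is admissible. If it had at most $N$ points, then
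\[
2E_{U_2}[\rho]\ge\sum_y\rho(\{y\})^2\ge1/N>2E_{U_2}[\mu]\,.
\]
So by Lemma \ref{lem_rigid} an orthogonal image of $\rho$ is supported in $X$. By \eqref{Lam} that image is $\mu$, which proves the claim.

Now suppose that $\rho_j$ is a centered minimizer for $\tau=\tau_j\to0$ and is not a copy of $\mu$. Comparison with $\mu$ gives $E_{U_2}[\rho_j]\le E_{U_2}[\mu]$. By Lemma \ref{lem_cpt} and the claim, we may pass to a subsequence and apply an orthogonal map so that $\rho_j\to\mu$. The same lemma shows that $\supp\rho_j$ eventually lies in any given neighborhood of $\{\Psi=0\}=X$.

For large $j$ we then have $2E_{U_2}[\rho_j]=\Lambda(p)\ge\Lambda(m)$, where $p_x$ is the mass of $\rho_j$ near $x$. Comparing with $\mu$ again, we see that $\rho_j$ minimizes $E_{Q+\delta U_1}$. The claim now applies to $\rho_j$, a contradiction.

(iii) The contribution of $Q$ to $\cH$ is nonnegative on $\cN$, since $\mu$ minimizes $E_Q$. Hence
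\[
\cH(\dot p,\dot z)\ge2\delta\sum_{x,x'}m_xm_{x'}u_1''(|x-x'|^2)\big((x-x')\cdot(\dot z_x-\dot z_{x'})\big)^2+\tau\Lambda(\dot p)\,.
\]
If the right side vanishes, then $\dot p=0$, and $\dot z$ preserves all distances of $X$ to first order. As $X$ affinely spans $\R^d$, this means that $\dot z_x=Sx+v$ with $S$ skew-symmetric. On $\cN$ it follows that $\dot z=0$.
\end{proof}

\section{Break of symmetry for nearby potentials}

Fix $\tau$ as in Theorem \ref{thm_proto}. A small Riesz term spreads each atom of $\mu$ into a cluster. We show that the energy is strictly convex when the centers and the shapes of the clusters are interpolated separately.

\begin{theorem}\label{thm_gen}
Let $0<s<d$. There are $\alpha_0>0$ and a neighborhood $\mathcal V$ of $u_0$ in $\cU$ with the following property. If $u\in\mathcal V$, $0<\alpha<\alpha_0$ and $W=\alpha|x|^{-s}+U$, then $E$ has a minimizer $\rho_*$ with $\Sym(\rho_*)=G$, and every minimizer is a copy of $\rho_*$.
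\end{theorem}

\begin{proof}
It suffices to prove the conclusion for all late terms of an arbitrary sequence $(u,\alpha)\to(u_0,0)$ with $\alpha>0$. The notation $o(1)$ refers to this sequence. All estimates are uniform along the sequence and over its minimizers. Fix $r>0$ such that the points of $X$ are more than $4r$ apart and $D^2(U_0*\mu)>0$ on each closed ball $\bar B(x;r)$, $x\in X$.

\emph{Step 1: normalization.} By Lemma \ref{lem_cpt} and Theorem \ref{thm_proto}(i),(ii), there is $\epsilon=o(1)$ such that every minimizer has a copy of the form
\begin{equation}\label{norm}
\rho=\sum_{x\in X}\rho_x\,,\qquad\supp\rho_x\subset B(x;\epsilon)\,,\qquad|p_x-m_x|\le\epsilon\,,
\end{equation}
where $p_x$ is the mass of $\rho_x$. Let $z_x$ be the center of mass of $\rho_x$. Apply a further isometry which minimizes $\sum|z_x-x|^2$. Then \eqref{norm} persists once $\epsilon$ is multiplied by a fixed constant. Stationarity gives $\sum(z_x-x)\cdot(Sz_x+v)=0$ for all skew-symmetric $S$ and all $v$. Since $(z_x-x)\cdot S(z_x-x)=0$, we get
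\begin{equation}\label{gauge}
\big(p-m,(z_x-x)_{x\in X}\big)\in\cN\,.
\end{equation}
Call a minimizer \emph{normalized} if it satisfies \eqref{norm} and \eqref{gauge}. The elements of $G$ map normalized minimizers to normalized minimizers.

\emph{Step 2: size of the clusters.} Put $\eta=\alpha^{1/(s+2)}$. Let $\rho$ be normalized and $x\in X$. The function
\[
\Phi=U*\rho+\alpha|\cdot|^{-s}*(\rho-\rho_x)
\]
tends to $U_0*\mu$ in $C^2(\bar B(x;r))$. So $C^{-1}I\le D^2\Phi\le CI$ on this ball, and $\Phi$ has a critical point $y_0=x+o(1)$. Let $\nu$ be the uniform probability measure on $B(y_0;\eta)$, so that $|\cdot|^{-s}*\nu\le C\eta^{-s}$. For $y\in\supp\rho_x$, \eqref{EL} gives
\[
\Phi(y)\le W*\rho(y)\le\int W*\rho\rd\nu\le\Phi(y_0)+C\eta^2+C\alpha\eta^{-s}\,.
\]
As $\alpha\eta^{-s}=\eta^2$, we get $|y-y_0|\le C\eta$. Thus $\supp\rho_x\subset B(z_x;C_1\eta)$ for a constant $C_1$.

\emph{Step 3: uniqueness.} Let $\rho^0,\rho^1$ be normalized minimizers. For $i=0,1$, let $\nu_x^i$ be $\rho_x^i$ translated by $-z_x^i$. Interpolate linearly to get $z_x^t$ and $\nu_x^t$ for $0\le t\le1$. Let $\rho^t\in\cM(\R^d)$ be the sum over $x$ of $\nu_x^t$ translated by $z_x^t$. Dots denote differences between $t=1$ and $t=0$. Then $(\dot p,\dot z)\in\cN$. The signed measure $\dot\nu_x$ is supported in $B(0;C_1\eta)$, has mass $\dot p_x$, and has zero first moment.

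For differences of compactly supported measures of finite Riesz energy, one has \cite{Lan72}
\[
\|\nu\|^2:=\iint|y-y'|^{-s}\rd\nu(y)\rd\nu(y')=c_{d,s}\int|\hat\nu(k)|^2|k|^{s-d}\rd k\,,\qquad c_{d,s}>0\,.
\]
Set
\[
\theta=|\dot p|+|\dot z|\,,\qquad\omega=\eta^{2+s/2}\Big(\sum_x\|\dot\nu_x\|^2\Big)^{1/2}.
\]
We claim that every smooth $f$ satisfies
\begin{equation}\label{key}
\Big|\int f\rd(\dot\nu_x-\dot p_x\delta_0)\Big|\le C\omega\,\|f\|_{C^d(\bar B(0;r))}\,.
\end{equation}
Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B(0;C_1)$, and let
\[
f_1(y)=\eta^{-2}\big(f(\eta y)-f(0)-\eta\nabla f(0)\cdot y\big)\chi(y)\,.
\]
Then $\|f_1\|_{C^d}\le C\|f\|_{C^d(\bar B(0;r))}$, and the integral in \eqref{key} equals $\int\eta^2f_1(y/\eta)\rd\dot\nu_x(y)$. By Parseval's identity and Cauchy--Schwarz, its modulus is at most
\[
C\|\dot\nu_x\|\,\eta^{2+s/2}\Big(\int|\hat f_1(k)|^2|k|^{d-s}\rd k\Big)^{1/2}\le C\omega\|f_1\|_{C^d}\,.
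\]
This proves \eqref{key}.

Let $K_{xx}=U$, and $K_{xx'}=W$ for $x\ne x'$. Then
\begin{equation}\label{split}
E[\rho^t]=\frac\alpha2\sum_x\|\nu_x^t\|^2+\frac12\sum_{x,x'}\iint K_{xx'}(z_x^t-z_{x'}^t+y-y')\rd\nu_x^t(y)\rd\nu_{x'}^t(y')\,.
\end{equation}
The second derivative in $t$ of the first term is $\alpha\sum\|\dot\nu_x\|^2=\eta^{-2}\omega^2$. With $K=K_{xx'}$ and $v=\dot z_x-\dot z_{x'}$, that of the double integral is
\[
\iint D^2K[v,v]\rd\nu_x^t\rd\nu_{x'}^t+2\iint\nabla K\cdot v\,\big(\mathrm d\dot\nu_x\rd\nu_{x'}^t+\mathrm d\nu_x^t\rd\dot\nu_{x'}\big)+2\iint K\rd\dot\nu_x\rd\dot\nu_{x'}\,.
\]
Here $K\to U_0$ with all derivatives on $\bar B(x-x';3r)$.

First replace each $\dot\nu_x$ by $\dot p_x\delta_0$. By \eqref{key}, used in both variables for the last integral, the error is $O(\theta\omega+\omega^2)$. Then replace $K$, $\nu_x^t$, $z_x^t$ by $U_0$, $m_x\delta_0$, $x$. The error is $o(1)\theta^2$. After the summation in \eqref{split}, what remains is $\cH(\dot p,\dot z)$. By Theorem \ref{thm_proto}(iii), there is $c>0$ with
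\[
\frac{\mathrm d^2}{\mathrm dt^2}E[\rho^t]\ge(c-o(1))\theta^2-C\theta\omega+(\eta^{-2}-C)\omega^2\,,\qquad0\le t\le1\,.
\]
Late in the sequence this is positive unless $\theta=\omega=0$. Positivity would give $E[\rho^{1/2}]<\min E$. So $\theta=\omega=0$, that is, $\rho^0=\rho^1$.

\emph{Step 4: the symmetry group.} There is thus exactly one normalized minimizer $\rho_*$. By Step 1, every minimizer is a copy of it, and $G\subset\Sym(\rho_*)$.

Conversely, any $h\in\Sym(\rho_*)$ permutes the clusters, so $hz_x=z_{\pi(x)}$ for a permutation $\pi$ of $X$. Thus $\pi$ changes the distances in $X$ by at most $4\epsilon$. There are finitely many such distances, so for small $\epsilon$ it preserves them. Since $X\subset S^{d-1}$, it extends to an orthogonal map $g$, and $g\in G$ by Lemma \ref{lem_mu}. Now $gz_x=z_{gx}=hz_x$ for all $x\in X$. The $z_x$ affinely span $\R^d$ for small $\epsilon$, so $h=g$.
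\end{proof}

For regularity we use, as in \cite{Shu24}, a case of \cite[Theorem 3.10]{CDM}.

\begin{theorem}[\cite{CDM}]\label{thm_CDM}
Let $d-2<s<d$, $\alpha>0$ and $W\ge0$. Suppose that $W-\alpha|x|^{-s}$ is smooth on $\R^d$ and constant outside a ball. Then every compactly supported local minimizer of $E$ for the $\infty$-Wasserstein distance has a H\"older continuous density.
\end{theorem}

\begin{theorem}\label{thm_main}
Assume $d\ge2$ and $0<s<d$, and let $G$ be any finite subgroup of $O(d)$. There is a polynomial $P$ such that, for all sufficiently small $\alpha>0$, the radial potential
\begin{equation}
W(x)=w(|x|)=\alpha|x|^{-s}+P(|x|^2)
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] It satisfies \textbf{(W)} and is real-analytic on $\R^d\setminus\{0\}$. For some $r_0>0$, $w'<0$ on $(0,r_0)$ and $w'>0$ on $(r_0,\infty)$.
\item[(ii)] The minimizers of $E$ are the copies of one compactly supported measure $\rho_*$, and $\Sym(\rho_*)=G$.
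\item[(iii)] If $s>d-2$, then $\rho_*$ is a H\"older continuous function.
\end{itemize}
\end{theorem}

\begin{proof}
Choose polynomials $R_j$ converging to $\sqrt{u_0''-1}$ locally uniformly with all derivatives. Define $P_j$ by $P_j''=1+R_j^2$, $P_j(0)=u_0(0)$ and $P_j'(0)=u_0'(0)$. Then $P_j\to u_0$ in $\cU$, so some $P=P_j$ lies in $\mathcal V$. Theorem \ref{thm_gen} gives (ii).

The function $t\mapsto\alpha t^{-s/2}+P(t)$ has positive second derivative on $(0,\infty)$, and tends to $\infty$ at both ends. This gives (i).

For (iii), add a constant so that $P\ge0$, and cut off $P(|x|^2)$ smoothly outside a ball of radius $\operatorname{diam}(\supp\rho_*)+2$. The cutoff does not change the energy of measures within $\infty$-Wasserstein distance $1$ of $\rho_*$. So $\rho_*$ remains a local minimizer, and Theorem \ref{thm_CDM} applies.
\end{proof}

\section{Power-law energy for radial measures}

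From now on $W=W_{a,b}$ with $a>4$ and $2-d<b<2$. Put $k_p(x)=|x|^p/p$, with $k_0=\log|x|$, and
\[
I_p[\rho]=\iint k_p(x-y)\rd\rho(y)\rd\rho(x)\,,\qquad\text{so that }2E=I_a-I_b\,.
\]
Minimizers have compact support by \eqref{size}. They also have no atoms. This is clear for $b\le0$. For $b>0$, \eqref{EL} shows that an atom $x$, of mass $m$ say, is a minimum point of $W*\rho$. But $k_b$ is subharmonic, so the mean of $W*\rho$ over $\partial B(x;r)$ is at most $W*\rho(x)-mr^b/b+O(r^2)$, a contradiction.

Let $\sigma_R$ be the uniform probability measure on $\partial B(0;R)$, let $\sigma=\sigma_1$, and fix a unit vector $e$. For $p>1-d$ put
\begin{equation}\label{lam}
\lambda(p)=\int|e-y|^p\rd\sigma(y)=2^{p+d-2}\frac{\Gamma(\frac d2)\Gamma(\frac{d-1+p}2)}{\sqrt\pi\,\Gamma(d-1+\frac p2)}\,.
\end{equation}
Let $\psi(t)=k_b*\sigma(\sqrt t\,e)$. It is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Since $e\cdot(e-y)=|e-y|^2/2$ for $|y|=1$, we have $\psi'(1)=\lambda(b)/4$.

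It is classical that $I_b[\rho-\rho']\le0$ for compactly supported probability measures with finite $I_b$ (see \cite{Lan72,BHS19}). Taking $\rho'=\sigma_R$, we get
\begin{equation}\label{tangent}
I_b[\rho]\le I_b[\sigma_R]+2R^b\int\big(\psi(|x|^2/R^2)-\psi(1)\big)\rd\rho(x)
\end{equation}
for every $R>0$ and every compactly supported $\rho\in\cM(\R^d)$.

Put $\kappa=1-\frac b2>0$ and $\zeta=\frac{4-d-b}2<1$, so that $\frac d2=\kappa+1-\zeta$. Write $F$ for the Gauss hypergeometric function. For $t\le1$ one has the standard expansion (see for example \cite{FM})
\[
\int|\sqrt t\,e-y|^b\rd\sigma(y)=F(\kappa-1,\zeta-1;\tfrac d2;t)\,.
\]
For $t\ge1$ the integral is $t^{b/2}$ times its value at $1/t$. Differentiating the series, and using continuity in $b$ at $b=0$, we find
\begin{equation}\label{dpsi}
\psi'(t)=\begin{cases}\frac{1-\zeta}{d}F(\kappa,\zeta;\frac d2+1;t),&t\le1,\\[3pt] \frac12t^{-\kappa}F(\kappa,\zeta-1;\frac d2;1/t),&t\ge1.\end{cases}
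\end{equation}
Euler's integral formula turns both cases into
\begin{equation}\label{euler}
\psi'(t)=\frac{\Gamma(d/2)}{2\Gamma(\kappa)\Gamma(1-\zeta)}\int_0^{\min(1,1/t)}v^{\kappa-1}(1-v)^{1-\zeta}(1-tv)^{-\zeta}\rd v>0\,.
\end{equation}

For $2\le a\le4$, shells are global minimizers in a range of $b$ \cite{DLM22,FM}. Their local stability under radial perturbations is analyzed in \cite{BCLR13}. We need minimality among all radial measures for $a>4$. We obtain it by reducing to a Riesz energy in the external field $|x|^{a/2}$. Spherical equilibria in power-law fields are characterized in \cite{CMSVW}; the second half of the next proof verifies directly the case that we use.

\begin{lemma}\label{lem_shell}
Assume
\begin{equation}\label{side}
b>3-d\,,\qquad(a-4)(b+d-3)\ge(2-b)(4-d-b)\,,
\end{equation}
which is automatic if $b\ge4-d$. Define $R$ and $M$ by $M=R^a\lambda(a)=R^b\lambda(b)$. Then $E[\rho]\ge E[\sigma_R]$ for every compactly supported radial $\rho\in\cM(\R^d)$.
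\end{lemma}

\begin{proof}
For unit vectors $x,y$ and $r,r'\ge0$,
\begin{equation}\label{dist}
|rx-r'y|^2=rr'|x-y|^2+(r-r')^2\,.
\end{equation}
Drop the last term and write $t=|x|^2/R^2$. For radial $\rho$ this gives
\[
I_a[\rho]\ge\frac Ma\Big(\int t^{a/4}\rd\rho\Big)^2\ge I_a[\sigma_R]+\frac{2M}a\int(t^{a/4}-1)\rd\rho\,.
\]
Together with \eqref{tangent},
\[
E[\rho]-E[\sigma_R]\ge M\int\Big(\frac{t^{a/4}-1}a-\frac{\psi(t)-\psi(1)}{\lambda(b)}\Big)\rd\rho\,.
\]
The integrand vanishes at $t=1$, and its derivative is $\frac14(t^{a/4-1}-\psi'(t)/\psi'(1))$. So it suffices to find $\gamma\le\frac a4-1$ with
\begin{equation}\label{gam}
\psi'(t)\ge\psi'(1)t^\gamma\ \text{ for }t<1\,,\qquad\psi'(t)\le\psi'(1)t^\gamma\ \text{ for }t>1\,.
\end{equation}

If $\zeta\le0$, then $\psi'$ is nonincreasing by \eqref{euler}, and we take $\gamma=0$. Otherwise \eqref{side} says that $0<\zeta<\frac12$ and $\gamma:=\kappa\zeta/(1-2\zeta)\le\frac a4-1$. By Gauss's summation formula, the logarithmic derivative of $F(c_1,c_2;c_3;\cdot)$ at $1$ is $c_1c_2/(c_3-c_1-c_2-1)$. For both functions in \eqref{dpsi} the denominator is $1-2\zeta>0$.

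For $t\le1$ we therefore have $\psi'(t)/\psi'(1)=\sum_{j\ge0}\pi_jt^j$ with $\pi_j\ge0$, $\sum\pi_j=1$ and $\sum j\pi_j=\gamma$. Jensen's inequality gives the first half of \eqref{gam}.

The function $f(z)=F(\kappa,\zeta-1;\frac d2;z)$ is positive on $[0,1]$, and all its nonconstant Taylor coefficients are negative. So $-zf'(z)/f(z)$ is increasing. For $t>1$ and $z=1/t$,
\[
\frac{t\psi''(t)}{\psi'(t)}=-\kappa-\frac{zf'(z)}{f(z)}\le-\kappa+\frac{\kappa(1-\zeta)}{1-2\zeta}=\gamma\,.
\]
Integration gives the second half of \eqref{gam}.
\end{proof}

\section{Break of radial symmetry for power-law potentials}

We now perturb the shell in its third mode, whose planar instability is studied in \cite{BKSUB}. Let $Y$ be a real spherical harmonic of degree $3$ with $\int Y^2\rd\sigma=1$. Define
\begin{align*}
g(p)&=\frac{(p-2)(p-4)}{(p+2d-2)(p+2d)(p+2d+2)}\,,\\
H(p)&=p+2+4(d+2)\Big(\frac d{p+2d-2}-\frac{d+1}{p+2d}\Big)\,.
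\end{align*}
By partial fractions,
\begin{equation}\label{pf}
\frac1{g(p)}=p+6d+6+4(d+1)(d+2)\Big(\frac{d+3}{p-4}-\frac d{p-2}\Big)\,.
\end{equation}

\begin{lemma}\label{lem_var}
Let $R>0$ and $\theta,\beta\in\R$, and let $L_\epsilon=2\epsilon\beta Y+\epsilon^2Z+O(\epsilon^3)$ in $C^1(S^{d-1})$. Let $\rho_\epsilon$ be the image of $(1+\epsilon\theta Y)\sigma$ under $x\mapsto R\exp(L_\epsilon(x))x$. Then, for $p>1-d$,
\[
\frac{I_p[\rho_\epsilon]-I_p[\sigma_R]}{R^p\lambda(p)}=\epsilon^2\Big(-g(p)(\theta+p\beta)^2+2\theta\beta+H(p)\beta^2+\int Z\rd\sigma\Big)+O(\epsilon^3)\,.
\]
\end{lemma}

\begin{proof}
All double integrals are with respect to $\sigma\otimes\sigma$. With $(\cdot)_3$ the rising factorial, the Funk--Hecke formula gives
\begin{equation}\label{FH}
\iint|x-y|^pY(x)Y(y)=\lambda(p)\frac{(-p/2)_3}{(d-1+p/2)_3}=-p\,g(p)\lambda(p)\,.
\end{equation}
For $p>3-d$, \eqref{lam} gives $\lambda(p-2)/\lambda(p)=\frac{p+2d-4}{4(p+d-3)}$. Hence
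\begin{equation}\label{FH2}\begin{split}
2\iint|x-y|^{p-2}(Y(x)-Y(y))^2&=4\lambda(p-2)\big(1+(p-2)g(p-2)\big)\\&=\lambda(p)(H(p)-p)\,.
\end{split}\end{equation}
The first and last expressions are analytic for $p>1-d$, so they agree on that whole range.

Let $p\ne0$, and put
\begin{align*}
f&=(1+\epsilon\theta Y)\exp(pL_\epsilon/2)\\
&=1+\epsilon(\theta+p\beta)Y+\frac{p\epsilon^2}2\big((2\theta\beta+p\beta^2)Y^2+Z\big)+O(\epsilon^3)\,.
\end{align*}
By \eqref{dist},
\[
I_p[\rho_\epsilon]=\frac{R^p}p\iint f(x)f(y)|x-y|^p\Big(1+\frac{4\sinh^2\frac{L_\epsilon(x)-L_\epsilon(y)}2}{|x-y|^2}\Big)^{p/2}.
\]
The last factor is $1+2p\epsilon^2\beta^2(Y(x)-Y(y))^2/|x-y|^2+O(\epsilon^3)$, uniformly in $x\ne y$. Expand, and use $\int Y\rd\sigma=0$, \eqref{FH} and \eqref{FH2}.

For $p=0$, take the logarithm of the same factorization of the distance. The result then follows from \eqref{FH2} at $p=0$ and the derivative of \eqref{FH} at $p=0$.
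\end{proof}

Let $A$ and $B$ be the difference quotients of $1/g$ and of $H$ between $a$ and $b$. Explicitly,
\begin{align*}
A&=1+4(d+1)(d+2)\Big(\frac{d+3}{(a-4)(4-b)}-\frac d{(a-2)(2-b)}\Big)\,,\\
B&=1+4(d+2)\Big(\frac{d+1}{(a+2d)(b+2d)}-\frac d{(a+2d-2)(b+2d-2)}\Big)\,.
\end{align*}

\begin{theorem}\label{thm_power}
Assume $d\ge2$, $a>4$, $b<2$ and \eqref{side}. If $A\le0$ or $AB<1$, then no minimizer for $W_{a,b}$ is radially symmetric. These hypotheses hold throughout the region \eqref{region}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_shell} it suffices to find a measure with less energy than $\sigma_R$. Lemma \ref{lem_var}, with $L_\epsilon=2\epsilon\beta Y$, gives $2E[\rho_\epsilon]=2E[\sigma_R]+\epsilon^2MD+O(\epsilon^3)$, where
\[
D=g(b)(\theta+b\beta)^2-g(a)(\theta+a\beta)^2+(a-b)B\beta^2\,.
\]
Note that $g(a),g(b)>0$. We can make $D$ negative in each case.
\begin{itemize}
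\item If $A<0$, then $g(a)>g(b)$. Take $\theta=1$ and $\beta=0$.
\item If $A=0$, take $\beta=1$. Then $D$ is a nonconstant affine function of $\theta$.
\item If $A>0$, take $\beta=A$ and $\theta=1/g(b)-bA$. Then $\theta+p\beta=1/g(p)$ for $p=a,b$, and $D=(a-b)A(AB-1)<0$.
\end{itemize}

Now assume \eqref{region}. The bound on $a$ is equivalent to $A\le1$. Also $B<1$, because $(d+1)(b+2d-2)-d(b+2d)=b-2<0$. So $A\le0$ or $AB<1$.

It remains to check \eqref{side}. Put $y=b+d-3$, so that $3b+2d-6=3y+3-d>0$. It suffices to show that $y>0$ and
\[
2(d+3)y\ge(1-y)(3y+3-d)\,.
\]
For $d\ge3$ we have $0<3y+3-d\le3y$, so $y>0$ and the right side is at most $3y$. For $d=2$ we have $y\ge\frac18$, and the right side is at most $1+2y\le10y$.
\end{proof}

For large $a$ the condition \eqref{side} can be dropped. We pass to the limit $a\to\infty$ as in \cite{BCHC}, with a nearly spherical body of constant width as the competitor.

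\begin{theorem}\label{thm_large}
Assume $d\ge2$, $2-d<b<2$ and
\begin{equation}\label{cubic}
(d+1)(3b+2d-6)(b+2d-2)(b+2d)+(2-b)^2(4-b)>0\,.
\end{equation}
Then, for all sufficiently large $a$, no minimizer for $W_{a,b}$ is radially symmetric.
\end{theorem}

Condition \eqref{cubic} holds whenever $2-\frac{2d}3\le b<2$. For $d=2$ it reads $b>\sqrt{13}-3$, and for $d=3$ it holds for $-0.06\le b<2$.

\begin{proof}
Since $Y$ is odd, the set
\[
\{y\in\R^d:\ y\cdot\omega\le\tfrac12(1+2\epsilon Y(\omega))\text{ for all }\omega\in S^{d-1}\}
\]
has diameter at most $1$. For small $\epsilon$, its boundary point in the direction $x\in S^{d-1}$ is $\frac12\exp(L_\epsilon(x))x$, where
\[
L_\epsilon(x)=\min_{\omega\in S^{d-1},\ \omega\cdot x>0}\big(\log(1+2\epsilon Y(\omega))-\log(x\cdot\omega)\big)\,.
\]
At $\epsilon=0$ the minimum is attained only at $\omega=x$, and the Hessian there is the identity. By the implicit function theorem, $L_\epsilon(x)$ is smooth in $(\epsilon,x)$, and
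\[
L_\epsilon=2\epsilon Y+\epsilon^2Z+O(\epsilon^3)\,,\qquad Z=-2\big(Y^2+|\nabla_{S^{d-1}}Y|^2\big)\,.
\]
Since $\int|\nabla_{S^{d-1}}Y|^2\rd\sigma=3(d+1)$, we have $\int Z\rd\sigma=-6d-8$.

Apply Lemma \ref{lem_var} with $p=b$, $R=\frac12$, $\beta=1$ and $\theta=1/g(b)-b$. The coefficient of $\epsilon^2$ is $1/g(b)+H(b)-2b-6d-8$. By \eqref{pf} it equals
\[
4(d+2)\Big(\frac{(d+1)(3b+2d-6)}{(2-b)(4-b)}+\frac{2-b}{(b+2d-2)(b+2d)}\Big)\,,
\]
which is positive by \eqref{cubic}. So there is $\nu\in\cM(\R^d)$ with
\begin{equation}\label{cap}
\operatorname{diam}(\supp\nu)\le1\,,\qquad I_b[\nu]>I_b[\sigma_{1/2}]\,.
\end{equation}

Suppose that there are centered radial minimizers $\rho_a$ along a sequence $a\to\infty$. Comparison with $\nu$ gives
\[
I_a[\rho_a]-I_b[\rho_a]\le\frac1a-I_b[\nu]\,.
\]
Since $r^a/a\ge(r^4-1)/4$, the constant in \textbf{(W)} can be taken independent of $a$. By \eqref{size} the supports lie in a fixed ball. So $I_b[\rho_a]$, and then $I_a[\rho_a]$, are bounded above.

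A weak limit $\rho$ therefore has support of diameter at most $1$. Being radial, it is supported in $\bar B(0;\frac12)$. Since $\psi$ is increasing, \eqref{tangent} gives $I_b[\rho]\le I_b[\sigma_{1/2}]$. On the other hand, $I_a\ge0$ and the upper semicontinuity of $I_b$ give $I_b[\rho]\ge I_b[\nu]$. This contradicts \eqref{cap}.
\end{proof}

The proof also shows that, under \eqref{cubic}, the ball does not maximize the Riesz capacity of exponent $-b$ among sets of given diameter. This includes the logarithmic capacity in $\R^3$.

\end{document}
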